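# Iterated preimages of subvarieties under post-critically finite maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the preimages of a subvariety under the iterates of a polarized endomorphism, the main case being a post-critically finite endomorphism of $\mathbb P^N$. Suppose that the map is neither fibred nor Euclidean. We show that a subvariety of positive dimension is eventually stable if and only if it lies in no proper periodic subvariety. In particular, the iterated preimages of such a subvariety have a bounded number of irreducible components. This is a geometric form, in every dimension, of a conjecture of Jones and Levy. It applies to Koch's maps.

## 1. Introduction

Let $X$ be a normal complex projective variety of dimension $N$. An endomorphism $f\colon X\to X$ is *polarized* if $f^*H\sim dH$ for an ample divisor $H$ and an integer $d\ge2$. Every endomorphism of $\mathbb P^N$ of degree at least $2$ is polarized. Subvarieties are irreducible, and a subvariety $V$ is *periodic* if $f^p(V)=V$ for some $p\geq 1$. A prime divisor is *post-critical* if it equals $f^j(C)$ for some $j\ge1$ and some component $C$ of the ramification divisor. The map is *post-critically finite* if there are finitely many such divisors.

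Koch [Ko] used Teichmüller theory to construct post-critically finite endomorphisms $G_{k,m}$ of $\mathbb P^{k+m-2}$. Le [Le1] computed their eigenvalues at fixed points by restricting them to invariant linear subspaces. For arbitrary post-critically finite maps, Le [Le2] has since shown that nonzero eigenvalues along cycles are repelling. Sun and Zhao [SZ] have studied the Fatou set, and Dupuy, Levy, Tucker and Wang [DLTW] have shown that such maps are post-critically finite all the way down. Periodic subvarieties are the main tool in this theory. This article concerns the subvarieties which lie in none of them.

We call a subvariety $Z$ *eventually stable* if there is $c>0$ such that
$$\deg\big(f^n\colon Z'\to Z\big)\ \ge\ c\,d^{Nn}$$
for every $n$ and every irreducible component $Z'$ of $f^{-n}(Z)$. Since $f^n$ has degree $d^{Nn}$, the set $f^{-n}(Z)$ then has at most $1/c$ components. Equivalently, the Galois orbits over $\mathbb C(Z)$ of the preimages of the generic point of $Z$ are as large as possible, up to a constant factor.

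Jones and Levy [JL] conjectured that every non-periodic point is eventually stable for a rational map of $\mathbb P^1$ over a number field, and also over a function field in the non-isotrivial case. The geometric question in higher dimension is whether periodic subvarieties are the only obstruction to eventual stability. Some maps must be excluded: for $(x,y)\mapsto(x^d,y^d)$, the $n$-th preimage of the line $x=2$ has $d^n$ components.

- We call $f$ *fibred* if some iterate $f^p$ preserves a *covering family*. By this we mean an irreducible algebraic family of subvarieties of dimension $s$, with $0<s<N$, whose union is dense, and whose general member is mapped by $f^p$ onto a member.
- We call $f$ *Euclidean* if there is a function $\nu$ from prime divisors to $\{1,2,\dots,\infty\}$, equal to $1$ with finitely many exceptions, such that $\nu(f(B))=e(B)\nu(B)$ for all $B$. Here $e(B)$ is the ramification index of $f$ along $B$. On $\mathbb P^1$ these are the power, Chebyshev and Lattès maps.
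- We call $f$ *primitive* if it is neither fibred nor Euclidean.

**Theorem A.** *Let $f$ be a primitive polarized endomorphism and let $Z$ be a subvariety of positive dimension. Then $Z$ is eventually stable if and only if it is contained in no proper periodic subvariety.*

No assumption is made on the post-critical set or on the singularities of $Z$. To our knowledge, the theorem is new already for curves and post-critically finite maps of $\mathbb P^2$. It has the following consequences.

**Corollary B.** *Let $f$ be primitive, and let $Z$ be a subvariety of positive dimension contained in no proper periodic subvariety.*

1. *There is $n_0$ such that $f^{-n}(Z')$ is irreducible for every component $Z'$ of $f^{-n_0}(Z)$ and every $n\ge 0$.*
2. *For every proper algebraic subset $V\subset X$, we have $Z\subset f^n(V)$ for only finitely many $n$.*

**Theorem C.** *Suppose that $k+m\ge4$, and that $k=0$ or $d\ge3$. Then Koch's map $G_{k,m}$ of degree $d$ is primitive, so Theorem A and Corollary B apply to it.*

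Item 1 of Corollary B is a Bertini theorem for iteration. For algebraic groups, irreducibility of pull-backs under isogenies was studied by Zannier [Za]. Item 2 is a Mordell–Lang statement for backward orbits, of the type considered by Xie [X1] for lifts of Frobenius. Periodic subvarieties themselves were studied by Fakhruddin [Fa] for generic maps, and by Xie [X2] and Zhong [Zh] for polynomial maps of the plane.

We deduce Theorem A from a statement about backward orbits of subvarieties. A *chain* is a sequence $(Z_k)_{k\ge0}$ of subvarieties of dimension $r$, with $0<r<N$, such that $f(Z_{k+1})=Z_k$. It is *aperiodic* if $Z_0$, and hence every $Z_k$, lies in no proper periodic subvariety. For a subvariety $V$ of dimension $r$ with normalization $V^\nu$, put
$$\kappa(V)=\frac{K_{V^\nu}\cdot H^{r-1}}{H^r\cdot V}.$$

**Theorem A′.** *If $f$ is primitive, then every aperiodic chain has a member with $\kappa(Z_k)>0$.*

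Here is the plan. In Section 2, a genus bound shows that Theorem A′ implies Theorem A. We then assume that there is an aperiodic chain with $\kappa\le0$. In Section 3 we show that, on average, its members lie in no hypersurface of bounded degree, and that $f$ is almost unramified on them.

Since $f$ has degree at least $2$ on a positive proportion of the members, these lift, almost without branching, to a fibre product of an iterate of $f$ with itself. In Section 5 we show that this fibre product is branched over a divisor which is not post-critical. Sections 4 and 6 show that such a lift is impossible: it would force the members to be tangent to that divisor at many points, and they are not. For a post-critically finite map the iterates create no new branch divisors, so all the information has to come from the preimages of a fixed one. The proofs are completed in Section 7.

Several ideas come from elsewhere. The successive degrees in Section 2 follow Chardin and Philippon [CP]. The bound on leaves in Section 3 adapts the method of Bost [Bo] and Bogomolov–McQuillan [BMc]. Bounding multiple zeros by a greatest common divisor is an idea of Corvaja and Zannier [CZ]. Our limits of heights are in the spirit of globally valued fields [BDHS].

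## 2. Reduction to chains

### 2.1. Degrees

Replacing $H$ by a multiple, we assume that it embeds $X$ in $\mathbb P^M$ as a projectively normal variety. Degrees are taken with respect to $H$. As $X$ is normal, every component of $f^{-k}(V)$ maps onto $V$, and a fibre of $f^k$ has at most $d^{Nk}$ points.

Let $V$ have dimension $s$. The projection formula and Bézout's theorem give
$$\deg(f^k|_V)\,\deg f^k(V)=d^{ks}\deg V,\qquad \#\big(V\cap f^{-k}(y)\big)\le d^{ks}\deg V. \tag{2.1}$$
The genus $g$ of a general curve section of $V^\nu$ satisfies
$$2g-2=(\kappa(V)+s-1)\deg V, \tag{2.2}$$
so $\kappa(V)\ge-s-1$. If $R_k$ is the ramification divisor of $V^\nu\to f^k(V)^\nu$, then
$$\kappa(V)-d^k\kappa(f^kV)=\deg R_k/\deg V\ \ge 0. \tag{2.3}$$

We shall often use the following criterion. Let $E\subset\mathbb C(X)$ be a subfield of transcendence degree strictly between $0$ and $N$, and suppose that $(f^p)^*E$ is algebraic over $E$. Then $f$ is fibred. Indeed, the algebraic closure of $E$ in $\mathbb C(X)$ is stable under $(f^p)^*$, and the fibres of the corresponding rational map form an invariant covering family.

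### 2.2. Unstable chains

Call a chain of codimension $c$ *unstable* if $\deg Z_k=o(d^{kc})$. By (2.1), this means that $\deg(f^k|_{Z_k})=o(d^{Nk})$.

**Lemma 2.1.** *Let $0<\dim Z<N$. Either an unstable chain starts at $Z$, or $Z$ is eventually stable and satisfies item 1 of Corollary B.*

*Proof.* The components of the sets $f^{-n}(Z)$ form a locally finite tree. Call a vertex *defective* if none of its children maps onto it with degree $d^N$. A vertex which is not defective has exactly one child.

If there are finitely many defective vertices, the second alternative holds. Otherwise, choose successively a child with infinitely many defective descendants. The resulting chain contains infinitely many defective vertices. At each of them, the non-increasing quantity $d^{-Nk}\deg(f^k|_{Z_k})$ is multiplied by at most $1-d^{-N}$. ∎

**Proposition 2.2.** *If there is an unstable aperiodic chain, then there is an aperiodic chain with $\kappa(Z_k)\le0$ for all $k$.*

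*Proof.* Take an unstable aperiodic chain of maximal dimension $r$, and put $c=N-r$. Let $\Lambda_k(a)$ be the base locus of the sections of $aH$ which vanish on $Z_k$. For $1\le i\le c$, let $a_i(k)$ be the least $a$ such that all components of $\Lambda_k(a)$ containing $Z_k$ have codimension at least $i$. Pulling back sections gives
$$f\big(\Lambda_{k+1}(da)\big)\subset\Lambda_k(a),$$
so $a_i(k)/d^k$ is non-increasing in $k$.

The Hilbert function of $Z_k$ is at most $\binom{a+r}{r}\deg Z_k$ by [Ch], and that of $X$ is at least $\binom{a+N}{N}$. Hence $a_1(k)=O((\deg Z_k)^{1/c})=o(d^k)$. Let $t\ge1$ be the largest index with $a_t(k)=o(d^k)$.

Suppose that $t<c$. For $k_0$ large, the integers $l_k=a_t(k_0)d^{k-k_0}$ satisfy $a_t(k)\le l_k<a_{t+1}(k)$ for all $k\ge k_0$. So $\Lambda_k(l_k)$ has a component $V_k\supset Z_k$ of codimension exactly $t$. It is also a component of $\Lambda_k(a_t(k))$, whence
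$$\deg V_k\le a_t(k)^t\deg X=o(d^{kt}).$$
The image of such a component at level $k+1$ is such a component at level $k$. By König's lemma we can choose the $V_k$ to form a chain. This chain is unstable, aperiodic and of dimension greater than $r$, which is a contradiction.

Thus $t=c$. Then $Z_k$ is a component of the base locus in $\mathbb P^M$ of a system of forms of degree $a=\max(a_c(k),\deg X)=o(d^k)$. Put $e=M-r$. A general $\mathbb P^e$ meets $Z_k$ in $\delta=\deg Z_k$ points, which are isolated zeros of the base ideal $\mathfrak b$.

These points are isolated in the cosupport of the multiplier ideal $\mathcal J(\mathfrak b^e)$. Nadel's theorem [La, §9.4] gives $H^1(\mathbb P^e,\mathcal J(\mathfrak b^e)(l))=0$ for $l\ge ea$. So the points impose independent conditions on forms of degree $l\geq ea$. Castelnuovo's inequality [Ha, Ch. 3] bounds the genus of a curve section of $Z_k$ by $\sum_{l\ge1}(\delta-h(l))$, where $h$ is the Hilbert function of the points. The genus is therefore at most $ea\delta$, and (2.2) gives $\kappa(Z_k)\le2ea=o(d^k)$.

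By (2.3), $\kappa(Z_j)\le d^{j-k}\kappa(Z_k)$ for $k\geq j$. Letting $k\to\infty$, we get $\kappa(Z_j)\le0$. ∎

## 3. Averaging along a chain

In Sections 3, 4 and 6, we assume that $f$ is not fibred, and that $(Z_k)$ is an aperiodic chain of dimension $r$ with $\kappa\le0$.

### 3.1. Almost every member

Fix a shift-invariant Radon probability measure $\mathbf m$ on the space $\beta\mathbb N$ of ultrafilters on $\mathbb N$. We write $Z$ for a variable member of the chain, so that $f$ acts as the shift. A set of members has the measure of its closure in $\beta\mathbb N$.

A bounded function $\Phi(Z_k)$ extends continuously to $\beta\mathbb N$, and we denote the extension by $\Phi(Z)$. Thus "$\Phi(Z)=0$ almost everywhere" means that $\Phi(Z_k)\to0$ along almost every ultrafilter. The values of $\Phi$ on a null set of members are irrelevant. By invariance,
$$\int\Phi\,d\mathbf m=\int\frac1J\sum_{k<J}\Phi(f^kZ)\,d\mathbf m. \tag{3.1}$$

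### 3.2. Valuations and heights

A prime divisor $z$ of $Z^\nu$ defines a normalized valuation $v$ of $\mathbb C(Z)$. We give it the mass $\mu_Z(v)=\deg z/\deg Z$. In a finite extension of $\mathbb C(Z)$, this mass is shared among the extensions of $v$ in proportion to their local degrees.

Suppose that $Z$, or a finite cover of $Z$, maps rationally to a projective variety, and let $D$ be a Cartier divisor on that variety which does not contain the image. Write $v(D)$ for the value of a local equation at the centre of $v$, and put
$$h_Z(D)=\int v(D)\,d\mu_Z .$$
This depends only on the linear equivalence class of $D$. It is non-negative if $D$ is effective, and $h_Z(H)=1$. For a rational function $\varphi$, put $h_Z(\varphi)=\int v(\varphi)_+\,d\mu_Z$. This is a Weil height on $\mathbb C(Z)$, with the usual properties.

For a closed set $V\not\supset Z$, let $N_Z(V)$ be the mass of the valuations centred in $V$. It is bounded independently of $Z$.

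Each $v$ restricts to $e_k(v)$ times a normalized valuation of $f^kZ$. The projection formula and (2.3) show that
$$\mu_{f^kZ}\text{ is the image of }d^{-k}e_k\,\mu_Z,\qquad \int(e_k-1)\,d\mu_Z=\kappa(Z)-d^k\kappa(f^kZ). \tag{3.2}$$

### 3.3. Two consequences of recurrence

**Lemma 3.1.** *Let $0<s<N$, and let $A$ be a set of members of positive measure. The following situation is impossible. To each $Z\in A$ is attached an irreducible family $T(Z)$ of $s$-dimensional subvarieties, of degree bounded independently of $Z$, such that the closure of their union contains $Z$. Moreover, for each $k\geq1$ and all $Z\in A\cap f^{-k}A$ outside a null set, $f^k$ maps the general member of $T(Z)$ onto a member of $T(f^kZ)$.*

*Proof.* The subvarieties in question are parametrized by a variety of finite type. Let $T$ be a minimal closed subset of it such that $A_T=\{Z\in A: T(Z)\subset T\}$ has positive measure. Then $T$ is irreducible.

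By Poincaré recurrence, $A_T\cap f^{-k}A_T$ has positive measure for some $k$. The members of $T$ whose image under $f^k$ belongs to $T$ form a constructible set. Its closure contains $T(Z)$ for a set of $Z$ of positive measure, so it is dense in $T$ by minimality.

The closure of the union of the members of $T$ is therefore a periodic subvariety. It contains a member of the chain, so it is $X$. Hence $f$ is fibred, contrary to our assumption. ∎

**Proposition 3.2.**

1. *For every $c$, the members contained in a proper subvariety of degree at most $c$ form a null set.*
2. *We have $\kappa(Z)=0$ almost everywhere.*

*Proof.* (1) Otherwise, let $s<N$ be minimal such that a set $A$ of members of positive measure lie in subvarieties $V(Z)$ of dimension $s$ and bounded degree. If $Z\in A\cap f^{-k}A$ and $f^kV(Z)\ne V(f^kZ)$, then $f^kZ$ lies in a component of the intersection. This component has bounded degree and dimension less than $s$, so such $Z$ form a null set. This contradicts Lemma 3.1.

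(2) Normalize slopes of sheaves on $Z^\nu$ so that $H$ has slope $1$. Recall that semistability is preserved by tensor products and finite pull-backs [HL, Ch. 3]. Let $\theta_1\ge\dots\ge\theta_r$ be the Harder–Narasimhan slopes of the tangent sheaf, listed with multiplicity. Their sum is $-\kappa(Z)$.

If (2) fails, there is a largest $s$ such that $A=\{\theta_s\ge\epsilon\}$ has positive measure for some $\epsilon>0$. If $s<r$, then $\{\theta_{s+1}\ge\eta\}$ is null for every $\eta>0$, and we remove $\{\theta_{s+1}\ge\epsilon\}$ from $A$.

For $Z\in A$, let $\mathcal F_Z$ be the step of rank $s$ of the filtration. The bracket $\Lambda^2\mathcal F_Z\to T_{Z^\nu}/\mathcal F_Z$ vanishes for reasons of slope, so $\mathcal F_Z$ is a foliation. Pull-back by $f^k$ multiplies normalized slopes by $d^k$. Hence $Df^k$ maps $\mathcal F_Z$ into $\mathcal F_{f^kZ}$ whenever $s=r$ or $d^k\theta_{s+1}(f^kZ)<\epsilon$. By Lemma 3.1, it suffices to show that the general leaves are algebraic of bounded degree.

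Let $\rho(a)$ be the dimension of the restriction of $H^0(X,aH)$ to the leaf through a very general point. Outside a set of codimension $2$ in $Z^\nu$, map $H^0(X,aH)\otimes\mathcal O$ to the bundle of leafwise jets of high order. The image has rank $\rho(a)$. It is generated by global sections, so its degree is non-negative.

Filter the image by the order of vanishing. The $i$-th graded piece embeds in $\operatorname{Sym}^i\mathcal F_Z^*(a)$, so its slope is at most $a-i\epsilon$. If $\rho_i$ is its rank, then $\sum\rho_i(a-i\epsilon)\ge0$. Thus at least half of the total rank occurs for $i\le2a/\epsilon$, and
$$\rho(a)\le2\binom{\lfloor 2a/\epsilon\rfloor+s}{s}.$$
So the Zariski closure of the leaf has dimension $s$ and degree at most $2(2/\epsilon)^s$. ∎

## 4. Tangencies

### 4.1. Two lemmas

Let $W$ be a smooth projective variety of dimension $w$ over an algebraically closed field $\Bbbk$ of characteristic $0$, with a very ample divisor $A$. The first lemma is a form of the theorem of Darboux and Jouanolou [Jo].

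**Lemma 4.1.** *Let $\xi_1,\dots,\xi_l$ be rational vector fields on $W$ with no non-constant common rational first integral. Then only finitely many prime divisors are tangent to all of them.*

*Proof.* Suppose that there are infinitely many such divisors $Q$, none of them a pole of any $\xi_j$. The map $\bigoplus\Bbbk\,Q\to H^1(W,\Omega^1)$ has an infinite-dimensional kernel. Each element of the kernel is the residue of a logarithmic $1$-form $\omega$, which is closed [De, 3.2.14].

The functions $\omega(\xi_j)$ have no poles along the $Q$, so they lie in a fixed finite-dimensional space. Hence infinitely many $\Bbbk$-independent closed forms vanish on all the $\xi_j$. Among them there is a relation $\omega_0=\sum c_i\omega_i$, where the $\omega_i$ with $i\ge 1$ are independent over $\Bbbk(W)$. Taking Lie derivatives gives $\xi_j(c_i)=0$. So the $c_i$ are constant, which is a contradiction. ∎

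**Lemma 4.2.** *Let $E$ be a reduced divisor on $W$. For $0\le k<J$, let $S_k,T_k$ be effective divisors of degree at most $D_k$, whose common components lie in $E$. There is an effective $\mathbb Q$-divisor $F\sim_{\mathbb Q}2w\lceil\sqrt J\,\rceil A$ such that, for every valuation $v$ and every $k$,*
$$\min\big(v(S_k),v(T_k)\big)\le D_k\big(v(F)+v(E)\big).$$

*Proof.* Remove from $S_k$ and $T_k$ their parts supported on $E$, which are at most $D_kE$. Taking cones with general vertices, we find sections $s_k,t_k$ of $D_kA$ without common component, whose divisors contain the two remainders.

Put $\eta=1/(2w\lceil\sqrt J\,\rceil)$ and $h(a)=\dim H^0(aA)$. Let $a$ be large and divisible, and put $m_k=\eta a/D_k$. Since $s_k$ and $t_k$ are coprime, the sections of $aA$ of the form $\alpha s_k^{m_k}+\alpha' t_k^{m_k}$ form a subspace of codimension
$$h(a)-2h(a-\eta a)+h(a-2\eta a)\le\big(w^2\eta^2+o(1)\big)h(a).$$
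As $Jw^2\eta^2\le1/4$, a nonzero section lies in all $J$ subspaces. Let $F$ be its divisor, divided by $\eta a$. ∎

### 4.2. The main estimate

Let $b$ be a section of $DH$ whose divisor is reduced and has no post-critical component. Put $b_k=(f^k)^*b$. The divisor of $b_k$ is again reduced.

**Proposition 4.3.** *For almost every $Z$ there is a constant $C$ such that, for all $J\ge 1$,*
$$\int\max_{0\le k<J}\ d^{-k}\big(v(b_k)-1\big)_+\,d\mu_Z\ \le\ C\sqrt J .$$

*Proof.* Fix an ultrafilter containing none of the null sets of Proposition 3.2(1). Let $\Bbbk$ be the corresponding ultrapower of $\mathbb C$, and let $\mathcal K$ be the ultraproduct of the fields $\mathbb C(Z)$. By the choice of the ultrafilter, $\Bbbk(X)$ embeds in $\mathcal K$.

For each $Z$, choose coordinates on $\mathbb P^M$ such that $(X_0:\dots:X_r)$ is a finite morphism on $Z$, and put $y_j=X_j/X_0$. The ramification divisor $R$ of $Z^\nu\to\mathbb P^r$ satisfies
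$$\int v(R)\,d\mu_Z=\kappa(Z)+r+1\le r+1.$$
The vector fields $\partial_i=\partial/\partial y_i$, for $1\le i\le r$, have poles bounded by $R$. So the functions $\partial_iy_j$ have bounded height. The $\partial_i$ define derivations of $\mathcal K$, whose field of common constants is $\Bbbk$.

Let $L\subset\mathcal K$ be generated over $\Bbbk(X)$ by the $\partial_iy_j$. Let $W$ be a smooth projective model of $L$ with a morphism to $X_\Bbbk$, and let $A$ be very ample on $W$. Finitely many data over $\Bbbk$ are represented by data over $\mathbb C$ for each $Z$ in a set of the ultrafilter. In this sense, $Z$ maps rationally to $W$, and its image lies in no prescribed divisor. The heights $h_Z(A)$ are bounded, because every element of $L$ has bounded height.

Extend each $\partial_i\colon\Bbbk(X)\to L$ to a derivation of $L$, and add a basis of the derivations of $L$ over $\Bbbk(X)$. A common first integral of these vector fields is algebraic over $\Bbbk(X)$. It is then killed by the $\partial_i$ in $\mathcal K$, so it is constant. Thus Lemma 4.1 applies.

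Let $E_0$ be an effective divisor bounding the poles of the $\partial_iy_j$. Let $E$ be a reduced divisor containing $E_0$, the divisor $X_0=0$, the poles of our vector fields, the divisors of Lemma 4.1, and the locus where $W\to X_\Bbbk$ is not a smooth morphism to the smooth part of $X_\Bbbk$. None of this depends on $J$.

Let $S_k$ be the divisor of $b_k$ on $W$, and put $\phi_k=b_k/X_0^{Dd^k}$. If $Q$ is a component of $S_k$ outside $E$, then $\phi_k$ is a local equation of $Q$. One of our vector fields is transverse to $Q$, so some $\partial_i\phi_k$ does not vanish on $Q$. Let $\partial$ be a general $\Bbbk$-linear combination of the $\partial_i$, and put
$$T_k=\operatorname{div}(\partial\phi_k)+Dd^k\operatorname{div}X_0+E_0\qquad(k<J).$$
This divisor is effective, and its common components with $S_k$ lie in $E$. Both divisors have degree at most $C_1d^k$, with $C_1$ independent of $k$ and $J$.

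On $Z^\nu$, the field $\partial$ lowers the order of a function by at most $1+v(R)$. Hence $v(T_k)\ge v(b_k)-1-v(R)$. Lemma 4.2 now gives
$$\max_{k<J}d^{-k}\big(v(b_k)-1\big)_+\le C_1\big(v(F)+v(E)\big)+v(R).$$
Integrating proves the proposition. ∎

Define
$$\psi_J(v)=\Big(v(b)-\sum_{j=1}^Jv(b_j)\Big)_+,\qquad \Phi_J(Z)=\int_{\{v(b)\ge2\}}\psi_J\,d\mu_Z\ \le D.$$

**Corollary 4.4.**

1. *If $V\subset X$ has codimension at least $2$, then $N_Z(V)=0$ almost everywhere.*
2. *We have $\liminf_J\Phi_J(Z)=0$ almost everywhere.*

*Proof.* (1) Take for $b$ the product of two very general sections of high degree vanishing on $V$. If the restriction of $v$ to $f^kZ$ is centred in $V$, then $v(b_k)\ge2$. By (3.2) and Proposition 3.2(2), for almost every $Z$,
$$\sum_{k<J}N_{f^kZ}(V)\le\int\sum_{k<J}d^{-k}\mathbf 1_{\{v(b_k)\ge2\}}\,d\mu_Z\le2C\sqrt J .$$
For the last inequality, the sum is at most twice its first nonzero term, and Proposition 4.3 applies. We conclude by (3.1) and dominated convergence.

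(2) By (3.2), $\Phi_J(f^kZ)$ is at most the integral against $\mu_Z$ of
$$d^{-k}\Big(v(b_k)-\sum_{j=1}^Jv(b_{k+j})\Big)_+\mathbf 1_{\{v(b_k)\ge2\}}.$$
Fix $v$, and let $k<J$ be the first index for which this is nonzero. Then $v(b_{k'})<v(b_k)$ for $k<k'<J$. So the sum over all indices less than $J$ is at most
$$2d^{-k}v(b_k)\le4d^{-k}(v(b_k)-1).$$
Hence $\sum_{k<J}\Phi_J(f^kZ)\le4C\sqrt J$. By (3.1) and dominated convergence, $\int\Phi_J\,d\mathbf m\to0$, and Fatou's lemma concludes. ∎

## 5. Ramification along backward orbits

This section does not involve the chain. Call a prime divisor *free* if it is neither periodic nor post-critical. The components of the preimage of a free divisor are free, and $f$ is unramified along them.

Among the prime divisors mapped onto a given $B$ by some iterate, only finitely many are not free. Indeed, a component of the ramification divisor is either preperiodic, or is mapped onto $B$ by at most one iterate.

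Our aim is the following statement.

**Proposition 5.1.** *Let $f$ be primitive. There is $j\geq 0$ with the following property. Let $Y$ be the normalization of a component of $\{(y,y'):f^{j+1}(y)=f^{j+1}(y')\}$ on which $f^j(y)\not\equiv f^j(y')$. Then the first projection $Y\to X$ is ramified over a free divisor.*

### 5.1. A fixed point in a Banach space

Let $K=\mathbb C(X)$, let $\Omega$ be its algebraic closure, and extend $f^*$ to an automorphism $\sigma$ of $\Omega$. Let $x\in X(\Omega)$ be the generic point. For $k\in\mathbb Z$, put
$$x_k=\sigma^k(x),\qquad K_k=\mathbb C(x_k),\qquad U_k=\operatorname{Gal}(\Omega/K_k).$$
Then $f(x_k)=x_{k+1}$, the group $U_k$ has finite index in $U_{k+1}$, and $\sigma U_k\sigma^{-1}=U_{k+1}$. Let $U_\infty=\bigcup U_k$.

Consider the real valuations $v$ of $\Omega$ which restrict on $K$ to a positive multiple of the order along a prime divisor of $X$. Let $\ell_k(v)$ be the positive generator of $v(K_k^*)$. The valuations with $\ell_0=1$ carry the measure $\mu=\mu_X$ of §3.2. Let $L^1$ be the Banach space of integrable functions of $v$ which are homogeneous of degree one.

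A Weil divisor $D$ on a finite cover of $X$ defines the element $v\mapsto v(D)$ of $L^1$, and these elements span a dense subspace. By the projection formula, $\sigma$ multiplies norms by $d$. Each $U_k$ acts continuously and isometrically.

The function $\ell_1-\ell_0$ is the ramification divisor of $f$, and $\sigma\ell_k=\ell_{k+1}$. So $\sigma$ and $U_\infty$ act on the affine space $\ell_0+L^1$, where $\sigma^{-1}$ is a contraction. Its unique fixed point is the decreasing limit
$$\lambda=\lim_{j\to\infty}\ell_{-j}.$$
The ratio $\ell_0(v)/\lambda(v)$ is the total ramification index of the backward orbit $(x_{-j})$ at $v$.

**Lemma 5.2.** *If some $U_k$ fixes $\lambda$, then $f$ is Euclidean.*

*Proof.* Conjugating by $\sigma$, we see that $U_0$ fixes $\lambda$. So $\lambda=\ell_0/\nu(B)$ on the valuations over $B$, with $\nu(B)\in\{1,2,\dots,\infty\}$. Since $\ell_0-\lambda\in L^1$, we have $\nu=1$ with finitely many exceptions. The equality $\sigma\lambda=\lambda$ reads $\nu(f(B))=e(B)\nu(B)$. ∎

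**Lemma 5.3.** *Let $f$ be primitive, and suppose that $f^p$ lifts to an endomorphism $f'$ of a finite normal cover $X'$. Then $f'$ is not fibred, and the divisor class group $\operatorname{Cl}(X')$ is finitely generated.*

*Proof.* An invariant covering family on $X'$ would project to one on $X$. If $\operatorname{Cl}(X')$ is not finitely generated, the Albanese map of a resolution is not constant. It is equivariant and $f'$ is not fibred, so it is generically finite. The space of regular $N$-forms on the resolution is then nonzero, and contains an eigenvector $\omega$ of $f'^*$.

Let $\ell'(v)$ be the positive generator of $v(\mathbb C(X')^*)$, and put $a=\ell'+\operatorname{div}\omega\in\ell_0+L^1$. Extend $f'^*$ to an automorphism $\tau$ of $\Omega$. The Riemann–Hurwitz formula gives $\tau a=a$. We have $\tau^{-j}=u_j\sigma^{-pj}$ with $u_j\in U_0$, so
$$a=\lim\tau^{-j}\ell_0=\lim u_j\ell_{-pj}\in U_0\lambda .$$
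Since $a$ has an open stabilizer in $U_0$, so does $\lambda$. This contradicts Lemma 5.2. ∎

### 5.2. The stabilizer of the fixed point

**Lemma 5.4.** *If $f$ is primitive, the stabilizer $\mathcal B$ of $\lambda$ in $U_\infty$ is contained in $U_0$.*

*Proof.* Suppose not. As $\sigma$ normalizes $\mathcal B$, the group $\mathcal B$ lies in no $U_k$. Hence the orbit $\mathcal Bx_0$ is infinite. We shall construct a non-constant $\mathcal B$-invariant function in $K$.

*Step 1: an invariant point.* The set $U_1\lambda\setminus U_0\lambda$ is not empty. Otherwise all the sets $U_k\lambda=\sigma^k(U_0\lambda)$ would coincide, so they would have diameter zero, contrary to Lemma 5.2. This set is a finite union of $U_0$-orbits, so it is at a distance $\eta>0$ from $\lambda$. Applying $\sigma$, we see that $U_k\lambda\setminus U_{k-1}\lambda$ is at distance $d^{k-1}\eta$ from $\lambda$. By $U_0$-invariance, $U_0\lambda$ is at distance at least $\eta$ from the rest of $U_\infty\lambda$.

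Let $O$ be the set of points of $U_\infty\lambda$ which can be joined to $\lambda$, within $U_\infty\lambda$, by finitely many steps of length less than $\eta$. It is closed in $U_0\lambda$, hence compact. Every $g\in U_\infty$ with $g\lambda\in O$ preserves $O$. So the stabilizer of $O$ is transitive on $O$, and it contains $\mathcal B$ and $U_{-c}$ for large $c$.

A compact metric space has a unique probability measure invariant under a given transitive group of isometries. The barycentre of this measure on $O$ is fixed by $\mathcal B$ and $U_{-c}$. Its image $\bar\lambda\geq 0$ under $\sigma^c$ is fixed by $\mathcal B$ and $U_0$.

*Step 2: invariant divisors.* Put $\xi=\sigma\bar\lambda-\bar\lambda$. It is fixed by $\mathcal B$ and $U_0$. It is nonzero, since otherwise $\bar\lambda=\lambda$, contrary to Lemma 5.2.

The ratios $\bar\lambda/\ell_0$ and $\sigma\bar\lambda/\ell_0$ depend only on the prime divisor of $X$ below $v$. By integrability, they tend to $1$ outside finite sets of prime divisors. So, for small $\epsilon>0$, the restriction of $\xi$ to $\{|\xi|>\epsilon\bar\lambda\}$ is a nonzero $\mathbb R$-divisor $D$ on $X$. It is fixed by $\mathcal B$.

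Suppose that a prime divisor $B$ has only finitely many prime divisors in its backward orbit. Then $(f^p)^*B=d^pB$ for some $p$. All elements of $U_\infty\lambda$ then vanish over the cycle of $B$, and hence so does $\xi$. Thus $B$ is not a component of $D$. It follows that the $\mathcal B$-invariant divisors $(f^k)^*D$ span an infinite-dimensional space.

The action of $\mathcal B$ on divisors is $\mathbb Q$-linear, and $\operatorname{Cl}(X)$ is finitely generated by Lemma 5.3. So there are $N+1$ functions in $K^*$, multiplicatively independent modulo constants, whose divisors are $\mathcal B$-invariant. Each of them is multiplied by a constant under each element of $\mathcal B$.

*Step 3: an invariant fibration.* Take a polynomial relation between these functions with the fewest monomials. By minimality, $\mathcal B$ acts on all its monomials through the same character. The ratio of two of them is a non-constant element of the field $K^{\mathcal B}$ of invariant functions.

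This field is stable under $f^*$. Its transcendence degree is less than $N$, because $\mathcal Bx_0$ is infinite. So $f$ is fibred, which is a contradiction. ∎

*Proof of Proposition 5.1.* Let $g\in U_1\setminus U_0$. By Lemma 5.4, $g\lambda\ne\lambda$. The functions $\ell_1-\lambda$ and $\ell_1-g\lambda$ are non-negative and have the same norm. Hence $\lambda>g\lambda$ on a set of positive measure.

For almost every $v$ with $\lambda(v)>0$, the valuation $v|_{K_{-j}}$ lies over a free divisor for all large $j$. To see this, fix the divisor $B$ below $v|_K$, and let $D_B$ be the finite union of the non-free divisors in its backward orbit. The integral of $\ell_{-j}$ over the valuations at which $x_{-j}$ is centred on $D_B$ is $d^{-j}\deg D_B/\deg X$, which tends to $0$.

So there are $v$ and $j$ such that $v|_{K_{-j}}$ lies over a free divisor and $\ell_{-j}(v)>(g\ell_{-j})(v)$. The extension $\mathbb C(x_{-j},gx_{-j})/\mathbb C(x_{-j})$ is then ramified at $v$.

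These conditions persist when $j$ increases, and they depend on $g$ only through $gx_{-j}$. Since $U_1\setminus U_0$ is compact, one $j$ works for all $g$. The varieties $Y$ of the statement are the normalized loci of the points $(x_{-j},gx_{-j})$. ∎

## 6. Lifting the chain to finite covers

A *lift* of $Z$ to a finite cover $Y\to X$ is a subvariety $\tilde Z\subset Y$ which maps onto $Z$. Let $\operatorname{br}(\tilde Z)$ be the $\mu_Z$-mass of the valuations of $\mathbb C(Z)$ which ramify in $\mathbb C(\tilde Z)$. We shall prove the following.

**Proposition 6.1.** *Let $f$ be primitive, and let $Y\to X$ be a finite normal cover ramified over a free divisor. Then $\min_{\tilde Z}\operatorname{br}(\tilde Z)>0$ almost everywhere.*

### 6.1. The members meet every non-periodic divisor

**Lemma 6.2.** *Suppose that $\operatorname{Cl}(X)$ is finitely generated, and let $B$ be a non-periodic prime divisor. Then $N_Z(B)>0$ almost everywhere.*

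*Proof.* Suppose that $N_Z(B)=0$ on a set $A$ of positive measure. For any $n$, there are $k_1<\dots<k_n$ such that $A_1=\bigcap f^{-k_i}A$ has positive measure. The set $B_*=\bigcup f^{-k_i}(B)$ has at least $n$ components, and $N_Z(B_*)=0$ on $A_1$ by (3.2).

For $n$ large, there are $N+1$ units on $X\setminus B_*$ which are multiplicatively independent modulo constants. A polynomial relation between them yields an identity $u_1+\dots+u_l=0$ between units, with no vanishing proper subsum, in which $\varphi=u_1/u_2$ is not constant.

We use the theorem of Brownawell–Masser [BM] and Voloch [Vo]. If such an identity holds between $S$-units on a curve of genus $g$, then $\deg(u_1/u_2)\le l^2(\#S+2g)$. Apply it to the functions $u_i\circ f^j$, on a general curve section of the normalization of the $j$-th predecessor of $Z$ in the chain. By (2.2) and (3.2),
$$d^jh_Z(\varphi)\le l^2\big(d^jN_Z(B_*)+r+1\big)$$
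for all $Z$ not contained in a fixed proper closed set. Letting $j\to\infty$, we get $h_Z(\varphi)=0$ almost everywhere on $A_1$.

Now choose algebraically independent $\varphi_1,\dots,\varphi_t\in K$, with $t\geq 1$ maximal, whose heights all vanish on a set $A_2$ of positive measure. Every function algebraic over them also has height zero on $A_2$. Since $h_Z(H)=1$, we have $t<N$.

For some $k\geq 1$, the set $A_2\cap f^{-k}A_2$ has positive measure, and the $\varphi_i\circ f^k$ have height zero on it. By maximality, they are algebraic over $\mathbb C(\varphi_1,\dots,\varphi_t)$. So $f$ is fibred, which is a contradiction. ∎

### 6.2. Conjugate divisors have the same height

For a finite Galois extension $F/K$, let $F_k=K\cdot\sigma^k(F)$. The degrees $[F_k:K]$ are non-increasing. Replacing $F$ by some $F_k$, we may assume that they are constant. All the $F_k$ then have the same Galois group $G$.

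There is a smallest normal subgroup $G_0$ such that the sequence of fixed fields $F_k^{G_0}$ is eventually periodic, because this property is stable under intersections of subgroups. After a further replacement, the sequence is periodic, say of period $p$. We then call $F$ *stable*. In that case $f^p$ lifts to the normalization $X'$ of $X$ in $F^{G_0}$, and $X'$ is its own normalized pull-back under $f^p$.

**Lemma 6.3.** *Let $F$ be stable, let $D$ be a Cartier divisor on a projective model of $F$, and let $\gamma\in G_0$. For almost every $Z$, all lifts satisfy $h_{\tilde Z}(D)=h_{\tilde Z}(\gamma D)$.*

*Proof.* We may assume that the model is smooth and $G$-equivariant. By linearity, we may assume that $D$ and $D-H$ are nef. Choose $c$ such that $cH-D$ is big. Let $D'$ be the average of $D$ under $G_0$, and let $\Psi(Z)=\max_{\tilde Z}|h_{\tilde Z}(D-D')|$. It suffices to prove that $\Psi=0$ almost everywhere.

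Fix $n$. For each $k<n$, choose $g_k\in G$, and let $(D_k,D'_k)$ be the pair
$$\big(d^{-k}\sigma^k(g_kD),\ d^{-k}\sigma^k(g_kD')\big),$$
taken in either order. On a common model, put $L=\frac1n\sum D_k$ and $L'=\frac1n\sum D'_k$. Divide intersection numbers by the degree of the model over $X$. The classes $L$ and $L'$ are nef, and their mixed intersection numbers lie between $H^N$ and $c^NH^N$.

We claim that, uniformly in the choices,
$$(L-L')\cdot L^i\cdot L'^{\,N-1-i}=O(1/n). \tag{6.1}$$
Expand the last $N-1$ factors. Each resulting term is a curve class $\Gamma$ defined over a Galois extension $F'/K$ of degree at most $|G|^{N-1}$. Let $G'\subset G$ be the normal subgroup with fixed field $F_k\cap F'$ in $F_k$. The number $(D_k-D_k')\cdot\Gamma$ is unchanged if we average $D_k-D'_k$ under $G'$. So it vanishes if $G'\supset G_0$.

For a normal subgroup $G'\not\supset G_0$, the fields $F_k^{G'}$ are pairwise distinct, by the definition of $G_0$. The number of subfields of $F'$ is bounded. So only boundedly many $k$ contribute for each $\Gamma$, which proves (6.1).

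Let $s$ be the largest number such that $L'-sL$ is pseudo-effective. The Diskant inequality [BFJ, Theorem F] states that
$$\Big((L'^{N-1}L)^{\frac1{N-1}}-s\,(L^N)^{\frac1{N-1}}\Big)^N\le(L'^{N-1}L)^{\frac N{N-1}}-(L'^N)(L^N)^{\frac1{N-1}}.$$
With (6.1), it shows that for any $\epsilon>0$ the class $(1+\epsilon)L'-L$ is big once $n$ is large. Therefore $h_{\tilde Z}(L-L')\le c\epsilon$ for all the finitely many choices, and for all $Z$ not contained in a fixed proper closed set.

Fix a lift of $Z$ to the common model. It induces a lift of each $f^kZ$, and all the lifts of $f^kZ$ are conjugate to that one. For suitable choices of the $g_k$ and of the orders, we thus have
$$h_{\tilde Z}(L-L')=\frac1n\sum_{k<n}\Psi(f^kZ).$$
By (3.1), $\int\Psi\,d\mathbf m\le c\epsilon$. ∎

### 6.3. Proof of Proposition 6.1

Suppose that $\min\operatorname{br}(\tilde Z)=0$ on a set $A$ of positive measure. By (3.2), we may replace $Y$ by a suitable component of its normalized pull-back under $f^k$, and $A$ by a subset of $f^{-k}A$ of positive measure. The new cover is still ramified over a free divisor. We may therefore assume that $\mathbb C(Y)$ lies in a stable Galois extension $F$. Let $\hat Y$ be the normalization of $X$ in $F$.

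Let $P\subset\hat Y$ be a prime divisor whose image in $Y$ is ramified over the free divisor $B$. Let $b$ be a very general section of high degree vanishing on $B$. Its divisor is reduced, has no post-critical component, and contains none of the $f^j(B)$ with $j\ge1$. Define $\psi_J$ and $\Phi_J$ from $b$ as in §4.2.

For $Z\in A$, let $\hat Z\subset\hat Y$ be a lift lying over a lift $\tilde Z\subset Y$ with $\operatorname{br}(\tilde Z)=0$. Consider a valuation $v$ of $\hat Z$ centred in $P$, with $v(b)=1$. Outside a subset of codimension $2$ of $Y$, the equation $b$ is, along the image of $P$, a unit times a power $t^e$ of a local equation, with $e\ge2$. So either $v$ ramifies in $\mathbb C(\tilde Z)$, or its centre in $X$ lies in a fixed set of codimension $2$. By Corollary 4.4(1), these valuations have total mass zero for almost every $Z\in A$.

Let $\mathcal I_P$ be the ideal sheaf of $P$. The function
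$$v\longmapsto\min\big(v(\mathcal I_P),\psi_J(v)\big)$$
is given by a Cartier divisor $D_P$ on a blow-up of $\hat Y$. What we have just seen shows that $h_{\hat Z}(D_P)\le\Phi_J(Z)$. By Lemma 6.3, $h_{\hat Z}(D_{\gamma P})\le\Phi_J(Z)$ for all $\gamma\in G_0$.

If $v$ is centred in $\gamma P$ and $v(b_1)=\dots=v(b_J)=0$, then $v(D_{\gamma P})\ge1/|G|$. The other valuations centred in $\gamma P$ lie over the sets $B\cap\{b_j=0\}$, which have codimension $2$. So the valuations centred in $\gamma P$ have mass at most $|G|\,\Phi_J(Z)$. By Corollary 4.4(2), this mass is zero.

Let $B'$ and $Z'$ be the images of $P$ and $\hat Z$ in $X'=\hat Y/G_0$. We have proved that $N_{Z'}(B')=0$ for almost every $Z\in A$.

It remains to apply Lemma 6.2 to the lift $f'$ of $f^p$ to $X'$. Since $X'$ is its own pull-back, $f'$ maps the set of lifts of $Z_{k+p}$ onto the set of lifts of $Z_k$. These sets have bounded size, so for large $k$ this map is bijective. The lifts thus form finitely many aperiodic chains for $f'$. Each lies over an arithmetic progression, and inherits an invariant measure from $\mathbf m$.

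By the Riemann–Hurwitz formula, $\kappa$ is bounded above on the lifts of those $Z$ over whose generic point $X'\to X$ is étale. By (2.3), it follows that $\kappa\le0$ on each of the lifted chains.

By Lemma 5.3, $f'$ is not fibred and $\operatorname{Cl}(X')$ is finitely generated. The divisor $B'$ is not periodic, and $N_{Z'}(B')=0$ with positive measure on one of the chains. This contradicts Lemma 6.2. ∎

## 7. Proofs of the main results

### 7.1. Eventual stability

*Proof of Theorem A′.* Suppose that $(Z_k)$ is an aperiodic chain with $\kappa\le0$. Let $\mathbf m$ be a weak limit point of the uniform measures on $\{1,\dots,n\}$. By (2.1),
$$\sum_{k=1}^n\log\deg(f|_{Z_k})\ge rn\log d-\log\deg Z_0 .$$
So $\deg(f|_Z)\ge2$ on a set of positive measure. Let $j$ be given by Proposition 5.1. By invariance, $\deg(f|_{f^jZ})\ge2$ on a set $A$ of positive measure. By Proposition 3.2(1), we may assume that $f^{j+1}$ is étale at the generic point of each $Z\in A$.

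For $Z\in A$, the fibre product $Z\times_{f^{j+1}Z}Z$ has a component which dominates $Z$ and on which $f^j(y)\not\equiv f^j(y')$. It gives a lift $\tilde Z$ of $Z$ to one of the finitely many covers $Y$ of Proposition 5.1.

The map $\tilde Z^\nu\to Z^\nu$ is branched only over the preimage of the branch divisor of $Z^\nu\to(f^{j+1}Z)^\nu$. By (3.2) and Proposition 3.2(2), that preimage has mass zero almost everywhere. So $\operatorname{br}(\tilde Z)=0$ on a set of positive measure, for one of these covers. This contradicts Proposition 6.1. ∎

*Proof of Theorem A and Corollary B.* We may assume that $Z\neq X$. If $Z$ lies in no proper periodic subvariety, Proposition 2.2 and Theorem A′ show that no unstable chain starts at $Z$. By Lemma 2.1, $Z$ is eventually stable and item 1 of Corollary B holds.

Now let $V$ be a proper subvariety with $Z\subset f^n(V)$. Then $V$ contains a component of $f^{-n}(Z)$. By (2.1), this component has degree at most $d^{n(N-1)}\deg V$ over $Z$. If $Z$ is eventually stable, this is possible for only finitely many $n$. This proves item 2. It also shows that an eventually stable subvariety lies in no proper periodic subvariety. ∎

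### 7.2. Koch's maps

**Lemma 7.1.** *If $h=f^p$ preserves a covering family $(V_t)_{t\in T}$, then only finitely many members pass through a general point.*

*Proof.* We regard $T$ as a subvariety of a Chow variety. Let $t$ be generic in $T$, let $s=\dim V_t$, and let $x$ be generic in $V_t$. The image of the generic member is again generic. So $h^n$ has degree $d^{pns}$ on $V_t$ by (2.1), and $V_t$ contains $d^{pns}$ points of the fibre of $h^n$ through $x$. These points are algebraic over $\mathbb C(x)$.

If $t$ were not algebraic over $\mathbb C(x)$, they would also lie on a conjugate $V_{t'}\ne V_t$, for all $n$. Since $\dim(V_t\cap V_{t'})<s$, this contradicts (2.1). ∎

*Proof of Theorem C.* Put $N=k+m-2$. By [Le1, §§2–3], $G_{k,m}$ is linearly conjugate to the following map $F$ of $\mathbb P^N$. Take coordinates $x_1,\dots,x_{N+1}$, and put $x_0=0$ and $x_{N+2}=x_k/\beta$, where $\beta^d=1$ and $\beta\ne1$. Then $y=F(x)$ is determined by
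$$y_{i+1}-y_1=x_i^d\qquad(1\le i\le N+1).$$
Let $H_{ij}=\{x_i=x_j\}$ for $1\le i<j\le N+2$. The critical hyperplane $\{x_i=0\}$ maps onto $H_{1,i+1}$, and $F(H_{ij})=H_{i+1,j+1}$ for $j\le N+1$. The post-critical divisors are exactly the $\binom{N+2}{2}$ hyperplanes $H_{ij}$.

*The map is not Euclidean.* A function $\nu$ as in the definition would satisfy $\nu(H_{ij})\ge d$. The Riemann–Hurwitz formula would give $\sum(1-1/\nu(B))\deg B=N+1$. Hence $(N+2)(1-1/d)\le2$. This forces $N=d=2$, with $\nu(H_{ij})=2$ for all $i,j$. Our hypothesis then gives $k=0$. But in that case $\{x_1=0\}=H_{1,N+2}$, so $\nu(H_{12})\ge4$, which is a contradiction.

*The map is not fibred.* Suppose that $h=F^p$ preserves a covering family. By Lemma 7.1, the incidence variety of the family defines a finite cover $X'\to\mathbb P^N$. For general $x\in V_t$, the member $V_t$ is the only component of $h^{-1}(h(V_t))$ through $x$. Hence $X'$ is its own normalized pull-back under $h$, and its pull-backs under the iterates of $F$ form a periodic sequence.

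Let $B$ be a branch component of one of these covers. Then $B$ has no preimage which is not post-critical and along which $F$ is unramified. Otherwise infinitely many further preimages would be branch components. So $B$ is post-critical.

Moreover, $F^*H_{i+1,j+1}=\{x_i^d=x_j^d\}$ consists of $d$ reduced hyperplanes. At most two of them are post-critical, and only one if $k=0$. Thus $B$ is one of the $H_{1j}$. Since each cover is the pull-back of the preceding one, $B$ is also a coordinate hyperplane. At most one hyperplane is of both kinds, and the complement of a hyperplane is simply connected. Hence $X'=\mathbb P^N$.

The family therefore consists of the fibres of a rational map $\pi$ to a projective variety $T$, with $0<\dim T<N$. The indeterminacy set $I$ of $\pi$ is not empty. Push-forward of cycles, divided by the degree of $h$ on the fibres, is a continuous map $g\colon T\to T$ with $\pi\circ h=g\circ\pi$. Since $h$ is open and finite, $\pi$ is regular at $h(x)$ whenever it is regular at $x$. Thus $h^{-1}(I)\subset I$.

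Let $V$ be a component of $I$ of maximal dimension, and let $c$ be its codimension. Then $F^{-n}(V)=V$ for some $n\geq 1$, so $F^n$ has local degree $d^{nc}$ along $V$. The local degree of $F$ at a point is $d^a$, where $a$ is the number of vanishing coordinates. Hence every $F^i(V)$ is a coordinate subspace $\{x_j=0: j\in I_i\}$, with $\#I_i=c$.

The formula for $F$ shows that $I_{i+1}$ contains $1$, and contains $j+1$ for each $j\in I_i$ with $j\le N$. Counting elements, we find that $N+1\in I_i$ for every $i$, and that $I_{i+1}$ is the cyclic shift of $I_i$. So $I_i$ contains all $N+1$ indices, which is absurd. ∎

## References

[BDHS] I. Ben Yaacov, P. Destic, E. Hrushovski, M. Szachniewicz, *Globally valued fields: foundations*, preprint, 2024.

[BFJ] S. Boucksom, C. Favre, M. Jonsson, *Differentiability of volumes of divisors and a problem of Teissier*, J. Algebraic Geom. 18 (2009).

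[BM] W. D. Brownawell, D. Masser, *Vanishing sums in function fields*, Math. Proc. Cambridge Philos. Soc. 100 (1986).

[BMc] F. Bogomolov, M. McQuillan, *Rational curves on foliated varieties*, in Foliation Theory in Algebraic Geometry, Springer, 2016.

[Bo] J.-B. Bost, *Algebraic leaves of algebraic foliations over number fields*, Publ. Math. IHÉS 93 (2001).

[Ch] M. Chardin, *Une majoration de la fonction de Hilbert et ses conséquences pour l'interpolation algébrique*, Bull. Soc. Math. France 117 (1989).

[CP] M. Chardin, P. Philippon, *Régularité et interpolation*, J. Algebraic Geom. 8 (1999).

[CZ] P. Corvaja, U. Zannier, *Some cases of Vojta's conjecture on integral points over function fields*, J. Algebraic Geom. 17 (2008).

[De] P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971).

[DLTW] T. Dupuy, A. Levy, T. Tucker, Z. Wang, *PCF all the way down*, arXiv:2611.06106.

[Fa] N. Fakhruddin, *The algebraic dynamics of generic endomorphisms of $\mathbb P^n$*, Algebra Number Theory 8 (2014).

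[Ha] J. Harris, *Curves in projective space*, Presses de l'Université de Montréal, 1982.

[HL] D. Huybrechts, M. Lehn, *The geometry of moduli spaces of sheaves*, 2nd ed., Cambridge University Press, 2010.

[JL] R. Jones, A. Levy, *Eventually stable rational functions*, Int. J. Number Theory 13 (2017).

[Jo] J.-P. Jouanolou, *Hypersurfaces solutions d'une équation de Pfaff analytique*, Math. Ann. 232 (1978).

[Ko] S. Koch, *Teichmüller theory and critically finite endomorphisms*, Adv. Math. 248 (2013).

[La] R. Lazarsfeld, *Positivity in algebraic geometry II*, Springer, 2004.

[Le1] V. T. Le, *Fixed points of Koch's maps*, arXiv preprint, 2021.

[Le2] V. T. Le, *Periodic cycles of post-critically finite endomorphisms are either super-saddle or repelling*, arXiv:2611.35828.

[SZ] R. Sun, S. Zhao, *Postcritically finite endomorphisms II: algebraic core and Fatou set*, arXiv:2610.12246.

[Vo] J. F. Voloch, *Diagonal equations over function fields*, Bol. Soc. Brasil. Mat. 16 (1985).

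[X1] J. Xie, *Algebraic dynamics of the lifts of Frobenius*, Algebra Number Theory 12 (2018).

[X2] J. Xie, *Algebraicity criteria, invariant subvarieties and transcendence problems from arithmetic dynamics*, arXiv:2202.09032.

[Za] U. Zannier, *Hilbert irreducibility above algebraic groups*, Duke Math. J. 153 (2010).

[Zh] X. Zhong, *Polynomial endomorphisms of $\mathbb A^2$ with many periodic curves*, arXiv:2508.13873.
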